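\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\M}[1]{\mathsf{#1}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

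\begin{document}

\title[A criterion for Riesz bases of root vectors]
{Riesz bases of root vectors of indefinite Sturm-Liouville problems:
a criterion for arbitrary weights and eigenparameter dependent
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly when a regular indefinite Sturm-Liouville problem
has a Riesz basis of root vectors. The self-adjoint boundary conditions
may depend affinely on the eigenparameter, and the weight is any real
integrable function which is nonzero almost everywhere. The existence of
such a basis is equivalent to a linear resolvent bound on the imaginary
axis, and also to a reverse Poincar\'e inequality for a primitive of the
weight.
\end{abstract}

\maketitle

\section{Introduction} \label{sint}

Let $r(x)=-1$ for $x<0$ and $r(x)=1-x$ for $x\ge 0$, and consider the
eigenvalue problem
\begin{equation} \label{open}
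\begin{aligned}
 -f''(x) & = \lambda\, r(x) f(x), \quad x\in[-1,1],\\
 f'(1) & = \lambda\, f(-1),\\
 -f'(-1) & = \lambda\, f(1).
\end{aligned}
\end{equation}
Can its root vectors be chosen to form a Riesz basis of
$L_{2,|r|}(-1,1)\oplus\nC^2$? Binding and \'Curgus \cite{BC3} found
sufficient conditions for problems of this type, and noted in
\cite[Example~5.3]{BC3} that those conditions leave \eqref{open}
undecided, because $r$ behaves differently at the two endpoints. In this
article we give a condition which is both necessary and sufficient. It
shows that the answer for \eqref{open} is yes.

We study the equation
\begin{equation} \label{sl}
 -(pf')'+qf=\lambda\, r f \quad\text{on}\quad [-1,1],
\end{equation}
where $1/p,q,r$ are real and integrable, and $p>0$ and $r\neq0$ almost
everywhere. Nothing is assumed about the way in which $r$ changes sign.
The boundary conditions are
\begin{equation} \label{bc}
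 \M{M}\V{b}(f)=\lambda\,\M{N}\V{b}(f),\qquad
 \V{b}(f)=\begin{bmatrix} f(-1)& f(1)&(pf')(-1)&(pf')(1)\end{bmatrix}^T,
\end{equation}
with $2\times4$ matrices $\M{M}$ and $\M{N}$. They lead to a self-adjoint
operator $A$ in a Krein space. We say that $A$ has the {\em Riesz basis
property} if this space has a Riesz basis consisting of root vectors of
$A$. Our results also cover self-adjoint boundary conditions of which only
one, or neither, contains $\lambda$.

Most earlier work concerns $\lambda$-independent boundary conditions and
one turning point, that is, $x\,r(x)>0$. The first general sufficient
condition is due to Beals \cite{Be}; it was extended in \cite{CL}, and
interpolation methods were introduced by Pyatkov \cite{Py}. Volkmer
\cite{V} showed that the property can fail. Parfenov \cite{P1}
characterized it for odd weights, and for general weights with one
turning point he obtained a necessary condition and a different
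sufficient one \cite{P2}. Kostenko \cite{K1,K2} proved that for odd
weights the property is equivalent to a linear resolvent bound. \'Curgus,
Fleige and Kostenko \cite{CFK} gave a criterion for finitely many turning
points and all $\lambda$-independent boundary conditions, assuming that
$r$ is locally close to odd. The closest result to ours without symmetry
is that of \'Curgus, Derkach and Trunk \cite{CDT}. For one turning point
they proved that a necessary condition on Weyl functions, due to Karabash
and Kostenko \cite{KK}, is also sufficient. They turned this into a
criterion on the coefficients when the masses of $|r|$ on both sides of
the turning point are slowly varying. For $\lambda$-dependent boundary
conditions we know only of sufficient conditions. The most general are
those of \cite{BC2} and \cite[Theorems~5.1, 5.2 and~6.1]{BC3}, which
assume one turning point and ``smooth connections'' at $0$ and, in many
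cases, at $-1$ and $1$.

Our main result is Theorem~\ref{tmain}. Suppose for simplicity that
$p=1$, and let $R$ be a primitive of $r$. Then $A$ has the Riesz basis
property if and only if
\begin{equation} \label{intro}
 \int_I |r| \;\le\; C\,\min_{c\in\nR}
 \left(\frac1{|I|}\int_{3I}|R-c|^2\right)^{1/2}
\end{equation}
for all intervals $I$. Here $3I$ is the concentric interval of triple
length. The boundary conditions only decide whether, and how, $r$ is
continued past $\pm1$ in \eqref{intro}. A third equivalent statement is
that $\|(A-iy)^{-1}\|=O(1/y)$ as $y\to+\infty$.

Like \cite{BC3}, we rely on the criterion of \'Curgus \cite{C}, which asks
for a positive homeomorphism $W$ preserving the form domain of $A$.
However, we obtain $W$ from a quadratic estimate, which is a variant of
the criteria of Veseli\'c \cite{Ve} and Pyatkov \cite{Py}. Two ideas in
the proof of this estimate come from harmonic analysis. The first is to
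divide by a smoothed version of $\sgn r$, as in the $T(b)$ theorems
\cite{DJS,S}. The second is to control the resulting error by
differentiating a bounded functional along a smoothing flow, as in the
Bellman function method \cite{PV}. The $T(b)$ theorems themselves are not
used, since $|r|\,dx$ need not be a doubling measure.

Sections~\ref{sop} and \ref{sosc} introduce $A$ and the precise form of
\eqref{intro}. In Section~\ref{sabs} we relate the Riesz basis property to
two estimates, and show that the finite dimensional part of the Krein
space can be discarded. The first estimate is proved equivalent to
\eqref{intro} in Section~\ref{slow}, and in Section~\ref{squad} it is
shown to imply the second. The main theorem follows in
Section~\ref{smain}.

We close by noting that \eqref{intro} becomes a simple test at each
turning point when there are only finitely many; see
Section~\ref{sfin}. In the setting of \cite{BC3} the behavior of $r$ near
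$\pm1$ turns out to matter in just one case: when exactly one boundary
condition is essential and it couples the endpoints. We also find that
Parfenov's necessary condition is sufficient.

\section{Operators associated with the eigenvalue problem} \label{sop}

We adopt the framework of \cite{BC} and \cite[Section~2]{BC3}, and write
$L_{2,r}$ for $L_{2,r}(-1,1)$. Put
\[
 \M{Q}=i\begin{bmatrix}0&0&-1&0\\0&0&0&1\\1&0&0&0\\0&-1&0&0\end{bmatrix}.
\]
The following standing assumption expresses the self-adjointness of
\eqref{bc}.

\begin{condition} \label{cbc}
The four rows of $\M{M}$ and $\M{N}$ are linearly independent,
$\M{MQM}^*=\M{NQN}^*=\M{0}$, and $i\M{MQN}^*$ is self-adjoint and
invertible. Its inverse is denoted by $\Delta$.
\end{condition}

After row operations in \eqref{bc} we may suppose that
\[
 \M{N}=\begin{bmatrix}\M{N}_e&\M{0}\\ \M{N}_1&\M{N}_n\end{bmatrix},
\]
where $\M{N}_e$ is $k\times2$, $\M{N}_n$ is $(2-k)\times2$, and both have
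maximal rank. The first $k$ boundary conditions have no derivatives in
their $\lambda$-terms and are called {\em essential}.

Let $\cK=L_{2,r}\oplus\nC^2_\Delta$ be the Krein space with inner product
and fundamental symmetry
\[
 \bigl[(f,\V{u}),(g,\V{v})\bigr]=\int_{-1}^1 f\co{g}\,r+\V{v}^*\Delta\V{u},
 \qquad J=\sgn r\oplus\sgn\Delta .
\]
The operator $A$ is given by
\[
 A\bigl(f,\M{N}\V{b}(f)\bigr)
 =\bigl(r^{-1}(-(pf')'+qf),\,\M{M}\V{b}(f)\bigr)
\]
for all $f$ such that $f$ and $pf'$ are absolutely continuous and the
right hand side lies in $\cK$. Its {\em form domain} $\cF(A)$ is the
domain of $|JA|^{1/2}$. Let $\cF_{\max}$ be the Hilbert space of
absolutely continuous $f$ with $\int(p|f'|^2+|r||f|^2)<\infty$, and write
$\V{b}_e(f)=[f(-1)\ \ f(1)]^T$.

The operator $JA$ depends on $r$ only through $|r|$. Hence the following
facts from \cite[Theorems~3.3, 4.1 and~4.2]{BC}, recalled in \cite{BC3}
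for one turning point, hold whatever the sign of $r$. The operator $JA$
is self-adjoint and bounded below in $L_{2,|r|}\oplus\nC^2_{|\Delta|}$, and
\[
 \cF(A)=\bigl\{(f,\M{N}_e\V{b}_e(f),\V{z}):
 f\in\cF_{\max},\ \V{z}\in\nC^{2-k}\bigr\}.
\]
We put $\cE=\ker\M{N}_e$, with $\cE=\nC^2$ if $k=0$. All that we shall use
about $A$ is the following, with $\nu=2$.
\begin{enumerate}[(F1)]
\item $A$ is self-adjoint in $\cK=L_{2,r}\oplus\nC^\nu_\Delta$ and $JA$ is
bounded below.
\item $\cF(A)$ is a closed subspace of $\cF_{\max}\oplus\nC^\nu$, and
$(f,\V{0})\in\cF(A)$ if and only if $f\in\cF_{\max}$ and
$\V{b}_e(f)\in\cE$.
\end{enumerate}

\begin{remark} \label{rother}
Properties (F1) and (F2) also hold for self-adjoint boundary conditions of
which one contains $\lambda$ ($\nu=1$, see \cite[Section~2]{BC2}) or
neither does ($\nu=0$, see \cite{CL} and \cite[Section~2]{CFK}). There
$\cE$ is cut out by the $\lambda$-independent conditions without
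derivatives and by the $\lambda$-term of an essential $\lambda$-dependent
condition. From now on $A$ may be any operator satisfying (F1) and (F2).
\end{remark}

Since $\cF_{\max}$ is compactly embedded in $L_{2,|r|}$, the resolvent of
$JA$ is compact. So the next theorem applies to $A$. It combines
\cite{CN} with \cite[Theorem~3.2]{C}; see also \cite[Theorem~2.2]{BC2} and
the discussion preceding it.

\begin{theorem} \label{W}
Let $B$ be self-adjoint in a Krein space with fundamental symmetry $J$,
and let $JB$ be bounded below with compact resolvent. Then $B$ has
discrete spectrum and finite dimensional root subspaces, and all but
finitely many of its eigenvalues are real and semisimple. Moreover, $B$
has the Riesz basis property if and only if $W\cF(B)\subset\cF(B)$ for some
bounded, boundedly invertible operator $W$ which is positive in the Krein
space.
\end{theorem}

Finally we remove $p$. The substitution $s=\int_{-1}^x1/p$ maps $[-1,1]$
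onto an interval $[0,\ell]$. It takes $\cF_{\max}$ onto $H^1(0,\ell)$ and
$r(x)\,dx$ to $\rho(s)\,ds$, where $\rho(s)=p(x)r(x)$. We work in the
variable $s$ unless stated otherwise, and we write $d\mu=|\rho|\,ds$.

\section{The oscillation condition} \label{sosc}

We continue $\rho$ to an open interval $\Omega\supset(0,\ell)$. Every
subspace $\cE$ of $\nC^2$ falls under one of two cases.
\begin{enumerate}[(a)]
\item {\em Separated case}: $\cE=\cE_0\oplus\cE_\ell$, each summand being
$\{0\}$ or $\nC$. An endpoint is {\em fixed} if its summand is $\{0\}$ and
{\em free} otherwise. We obtain $\Omega$ from $(0,\ell)$ by adjoining
$(-\ell,0]$ if $0$ is free and $[\ell,2\ell)$ if $\ell$ is free. On the
adjoined parts $\rho=0$.
\item {\em Coupled case}: $\cE$ is spanned by $[1\ \ \theta]^T$ with
$\theta\ne0$. Then $\Omega=(-\ell,2\ell)$ and
$\rho(s+j\ell)=|\theta|^{-2j}\rho(s)$ for $0<s<\ell$ and $j=\pm1$.
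\end{enumerate}
Thus for \eqref{bc} both endpoints are free if $k=0$, and both are fixed
if $k=2$. The coupled case occurs exactly when $k=1$ and
$\M{N}_e=[u\ \ v]$ with $uv\neq0$; then $\theta=-u/v$.

The measure $\mu$ is extended together with $\rho$. Let $R$ be a primitive
of $\rho$ on $\Omega$. For an interval $U\subset\Omega$ put
\[
 \osc(U)=\min_{c\in\nR}\Bigl(\int_U|R-c|^2\,ds\Bigr)^{1/2}.
\]
The minimum is attained at the mean of $R$ over $U$.

\begin{condition}[Oscillation condition] \label{cosc}
There is $\kappa>0$ such that
\begin{equation} \label{eosc}
 \osc(3I)\ge\kappa\,|I|^{1/2}\mu(I)
\end{equation}
for every open interval $I$ with $3I\subset\Omega$.
\end{condition}

\begin{remark} \label{rshort}
If $I$ is divided into $n$ equal parts, then one of them, $I'$, satisfies
$\mu(I')\ge\mu(I)/n$, and $3I'\subset 3I$. So it is enough to verify
\eqref{eosc} for all sufficiently short intervals.
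\end{remark}

Lower bounds for the oscillation come from the following observation.
Suppose that $U$ contains intervals $U_1,U_2$ of length at least $a$ such
that $|R(s_1)-R(s_2)|\ge d$ for all $s_1\in U_1$ and $s_2\in U_2$. For each
$c$ we then have $|R-c|\ge d/2$ throughout $U_1$ or throughout $U_2$.
Hence
\begin{equation} \label{etwo}
 \osc(U)\ge\tfrac12\,a^{1/2}d .
\end{equation}

\begin{example} \label{edef}
If $\rho\ge0$ on $3I$, or $\rho\le0$ on $3I$, then \eqref{eosc} holds with
$\kappa=1/2$. Indeed, \eqref{etwo} applies to the outer thirds of $3I$
with $d=\mu(I)$.
\end{example}

\section{Two estimates in a Krein space} \label{sabs}

By a {\em pair} $(\cK,\cV)$ we mean a Krein space $\cK$, with Hilbert norm
$\|\cdot\|$, and a Hilbert space $\cV$ which is densely and compactly
embedded in $\cK$. For $0<t\le1$, $v\in\cV$ and $f\in\cK$ put
\[
 \|v\|_t=\bigl(\|v\|^2+t\|v\|_\cV^2\bigr)^{1/2},\qquad
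 |f|_t=\sup_{0\neq v\in\cV}\frac{|[f,v]|}{\|v\|_t}.
\]
The symbol $\lesssim$ denotes an inequality up to a constant which is
independent of $t$ and of the vectors involved. By the Lax-Milgram lemma
there is a unique $w=w_t(f)\in\cV$ such that
\begin{equation} \label{ewt}
 t(w,v)_\cV-i[w,v]=-i[f,v],\qquad v\in\cV .
\end{equation}
We shall work with the {\em lower estimate} and the {\em quadratic
estimate}
\begin{align}
 \|w\|&\lesssim t^{1/2}\|w\|_\cV+|w|_t,
 && w\in\cV,\ 0<t\le1, \tag{L}\label{L}\\
 \int_0^1\|w_t(f)\|_\cV^2\,dt&\lesssim\|f\|^2,
 && f\in\cK. \tag{Q}\label{Q}
\end{align}
Note that \eqref{L} is unaffected by passing to equivalent norms, and that
it is automatic for $t$ bounded away from $0$.

\begin{lemma} \label{lsolve}
Assume \eqref{L}.
\begin{enumerate}[{\rm (a)}]
\item If $z\in\cV$ and $|t(z,v)_\cV-i[z,v]|\le e\|v\|_t$ for all
$v\in\cV$, then $\|z\|_t\lesssim e$.
\item For $f\in\cK$ and $g\in\cV$ we have
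$\|w_t(f)-g\|_t\lesssim t^{1/2}\|g\|_\cV+|f-g|_t$. In particular
$\|w_t(f)\|\lesssim\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking $v=z$ and real parts gives $t\|z\|_\cV^2\le e\|z\|_t$. The
hypothesis also gives $|z|_t\le e+t^{1/2}\|z\|_\cV$. So \eqref{L} implies
$\|z\|_t\lesssim e+(e\|z\|_t)^{1/2}$, and (a) follows.

(b) For $z=w_t(f)-g$ we have
$t(z,v)_\cV-i[z,v]=-i[f-g,v]-t(g,v)_\cV$, so (a) applies. The last claim is
the case $g=0$.
\end{proof}

\begin{proposition} \label{pabs}
Let $(\cK,\cV)$ be a pair, and let $B$ be self-adjoint in $\cK$, with $JB$
bounded below and $\cF(B)=\cV$.
\begin{enumerate}[{\rm (a)}]
\item If $\|(B-iy)^{-1}\|=O(1/y)$ as $y\to+\infty$, then \eqref{L} holds.
\item If \eqref{Q} holds, then $B$ has the Riesz basis property.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\mathfrak b$ be the closed form of $JB$. By the closed graph
theorem, $\mathfrak b$ is bounded on $\cV$ and
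$\|v\|_\cV^2\lesssim|\mathfrak b(v,v)|+\|v\|^2$. For $f\in\cK$ and small
$t$ put $v=-it^{-1}(B-i/t)^{-1}f$. Then $f=v+itBv$ and
$\|v\|\lesssim\|f\|$. Also $t|\mathfrak b(v,v)|=|[f-v,v]|\lesssim\|f\|^2$,
so $\|v\|_t\lesssim\|f\|$. For $w\in\cV$ we obtain
\[
 |[w,f]|\le|[w,v]|+t|\mathfrak b(w,v)|
 \lesssim\bigl(|w|_t+t^{1/2}\|w\|_\cV\bigr)\|f\| .
\]
Taking the supremum over $\|f\|\le1$ gives \eqref{L}.

(b) The operator $T$ on $\cV$ defined by $(Tw,v)_\cV=[w,v]$ is compact,
self-adjoint and injective. Choose an orthogonal basis $(e_n)$ of $\cV$
with $Te_n=\lambda_n^{-1}e_n$ and $\|e_n\|_\cV^2=|\lambda_n|$. Then
$\inf|\lambda_n|>0$ and $[e_n,e_j]=\delta_{nj}\sgn\lambda_n$. With $v=e_n$
in \eqref{ewt} we get $(t\lambda_n-i)[w_t(f),e_n]=-i[f,e_n]$. Therefore
\[
 \int_0^1\|w_t(f)\|_\cV^2\,dt
 =\sum_n\int_0^1\frac{|\lambda_n|\,|[f,e_n]|^2}{1+t^2\lambda_n^2}\,dt
 =\sum_n|[f,e_n]|^2\arctan|\lambda_n| ,
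\]
and \eqref{Q} gives $\sum|[f,e_n]|^2\lesssim\|f\|^2$. For a finite sum
$g=\sum c_ne_n$ this inequality yields $\|g\|^2\lesssim\sum|c_n|^2$ by
duality, and $\sum|c_n|^2\lesssim\|g\|^2$ on taking $f=g$. The $e_n$ span
a dense subspace, so they form a Riesz basis of $\cK$.

Define $We_n=(\sgn\lambda_n)e_n$. Then $W$ is bounded on $\cK$, $W^2$ is
the identity, and $[Wg,g]=\sum|c_n|^2$. Since $(e_n)$ is an orthogonal
basis of $\cV$, also $W\cV\subset\cV$. Theorem~\ref{W} completes the proof.
\end{proof}

The next lemma disposes of the $\lambda$-dependence of the boundary
conditions.

\begin{lemma} \label{lred}
Let $(\cK,\cV)$ be a pair, and let $\cK=\cK_0[\dot+]\cK_1$ be an orthogonal
sum of Krein spaces with $\dim\cK_1<\infty$. Put $\cV_0=\cV\cap\cK_0$. Then
$(\cK_0,\cV_0)$ is a pair, and the following hold.
\begin{enumerate}[{\rm (a)}]
\item $(\cK,\cV)$ satisfies \eqref{L} if and only if $(\cK_0,\cV_0)$ does.
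\item If $(\cK_0,\cV_0)$ satisfies \eqref{L} and \eqref{Q}, then so does
$(\cK,\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cV$ is dense, there are $\phi_1,\dots,\phi_\nu\in\cV$ whose components
in $\cK_1$ form a basis of $\cK_1$. Write
\[
 f=\Pi f+\sum_jc_j(f)\phi_j,\qquad \Pi f\in\cK_0 .
\]
The functionals $c_j$ are continuous on $\cK$, and the bounded projection
$\Pi$ maps $\cV$ onto $\cV_0$. Hence $\cV_0$ is dense in $\cK_0$, and
$\|\Pi v\|_t\lesssim\|v\|_t$. Objects belonging to $(\cK_0,\cV_0)$ will
carry a superscript $0$.

(a) Estimate \eqref{L} fails if and only if there are $t_n\in(0,1]$ and
$w_n\in\cV$ with
\begin{equation} \label{esing}
 \|w_n\|\to1,\qquad t_n^{1/2}\|w_n\|_\cV+|w_n|_{t_n}\to0 .
\end{equation}
Such a sequence tends weakly to $0$, because
$|[w_n,v]|\le|w_n|_{t_n}\|v\|_1$ for $v\in\cV$. If \eqref{esing} holds in
$(\cK,\cV)$, then $c_j(w_n)\to0$, so $\Pi w_n$ satisfies \eqref{esing} in
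$(\cK_0,\cV_0)$. Conversely, if $w_n$ satisfies \eqref{esing} in
$(\cK_0,\cV_0)$, then it tends weakly to $0$ in $\cK$, and
\[
 |w_n|_{t_n}\lesssim|w_n|^0_{t_n}+\sum_j|[w_n,\phi_j]|\to0 .
\]

(b) Let $f\in\cK$, $w=w_t(f)$ and $c_j=c_j(w)$. By (a) and
Lemma~\ref{lsolve}(b), $|c_j|\lesssim\|f\|$. Let $P_0$ be the projection
onto $\cK_0$ along $\cK_1$, and put
\[
 z=\Pi w-w_t^0(P_0f)+\sum_jc_j\,w_t^0(P_0\phi_j)\in\cV_0 .
\]
By \eqref{ewt}, $t(z,v)_\cV-i[z,v]=-t\sum_jc_j(\phi_j,v)_\cV$ for
$v\in\cV_0$. Lemma~\ref{lsolve}(a) gives $\|z\|_t\lesssim t^{1/2}\|f\|$, so
$\|z\|_\cV\lesssim\|f\|$. Consequently
\[
 \|w_t(f)\|_\cV\lesssim\|w_t^0(P_0f)\|_\cV
 +\|f\|\Bigl(1+\sum_j\|w_t^0(P_0\phi_j)\|_\cV\Bigr).
\]
Squaring and integrating over $t$ proves \eqref{Q}.
\end{proof}

\section{The oscillation condition and the lower estimate} \label{slow}

In this section and the next we consider the pair
\[
 \cK_0=L_{2,\rho}(0,\ell),\qquad
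 \cV_0=\bigl\{f\in H^1(0,\ell):[f(0)\ \ f(\ell)]^T\in\cE\bigr\}.
\]
We write $\|\cdot\|$ for the norm of $L_2(\mu)$ and $\|\cdot\|_2$ for the
unweighted $L_2$ norm. On $\cV_0$ we use
$\|f\|_\cV^2=\|f\|^2+\|f'\|_2^2$, which is equivalent to the $H^1$ norm.

To pass between $(0,\ell)$ and $\Omega$ we use two linear maps. For
$v\in\cV_0$ let $\tilde v\in H^1(\Omega)$ be the continuation of $v$ by
constants in the separated case, and by
$\tilde v(s+j\ell)=\theta^jv(s)$ in the coupled case. For
$w\in H^1_0(\Omega)$ let $\hat w\in\cV_0$ be the restriction of $w$ in the
separated case, and $\hat w(s)=\sum_{j=-1}^1\theta^{-j}w(s+j\ell)$ in the
coupled case. Both maps are bounded for the $L_2(\mu)$ norm and for the
$L_2$ norm of the derivative, and
\begin{equation} \label{efold}
 [\hat w,v]=\int_\Omega w\,\co{\tilde v}\,\rho\,ds .
\end{equation}
If $w$ vanishes outside an interval of length at most $\ell$, then
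$\|\hat w\|=\|w\|$.

\begin{theorem} \label{tlow}
The pair $(\cK_0,\cV_0)$ satisfies \eqref{L} if and only if
Condition~{\rm\ref{cosc}} holds.
\end{theorem}

\begin{proof}
The proof has three parts. Necessity of the condition is shown in the
first, and sufficiency in the other two.

\medskip
\noindent{\bf 1.} Assume \eqref{L}. Let $3I\subset\Omega$, $d=|I|$ and
$m=\mu(I)$. We may suppose that $m>0$ and, by Remark~\ref{rshort}, that
$3d\le\ell$. Let $w$ be $1$ on $I$, $0$ outside $3I$, and affine on the
outer thirds of $3I$. Then $\|w'\|_2^2=2/d$ and $\|\hat w\|^2\ge m$. Put
$t=\varepsilon dm$. Here $\varepsilon\in(0,1)$ is small and will not depend
on $I$, and the constants below do not depend on $\varepsilon$. Note that
$t\le\varepsilon\ell\mu(\Omega)$.

For $v\in\cV_0$ we have
\[
 \sup_{3I}|\tilde v|\le m^{-1/2}\|\tilde v\|+(3d)^{1/2}\|\tilde v'\|_2
 \lesssim(d/t)^{1/2}\|v\|_t .
\]
Let $c$ be the mean of $R$ over $3I$. By \eqref{efold} and integration by
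parts,
\[
 |[\hat w,v]|=\Bigl|\int_{3I}(R-c)\bigl(w\co{\tilde v}\bigr)'\,ds\Bigr|
 \lesssim t^{-1/2}\osc(3I)\,\|v\|_t .
\]
Hence \eqref{L} gives
\[
 \|\hat w\|\lesssim t^{1/2}\|\hat w\|+(\varepsilon m)^{1/2}
 +(\varepsilon dm)^{-1/2}\osc(3I).
\]
For small $\varepsilon$ the first two terms on the right are absorbed by
the left side. This leaves
$\osc(3I)\gtrsim\varepsilon^{1/2}d^{1/2}m$, which is \eqref{eosc}.

\medskip
\noindent{\bf 2.} Now assume Condition~\ref{cosc}. Fix a real Lipschitz
function $\zeta$ on $\co\Omega$ which equals $1$ on $[0,\ell]$ and vanishes
at those endpoints of $\Omega$ which lie outside $[0,\ell]$. Let
$w\in\cV_0$ and $0<t\le1$, and put $f=\zeta\tilde w\in H^1_0(\Omega)$. Then
$\|w\|\le\|f\|$ and $\|f'\|_2\lesssim\|w\|_\cV$. By \eqref{efold} and the
Poincar\'e inequality,
\begin{equation} \label{etest}
 \Bigl|\int_\Omega f\co v\rho\,ds\Bigr|=\bigl|[w,\widehat{\zeta v}]\bigr|
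 \lesssim|w|_t\bigl(\|v\|+t^{1/2}\|v'\|_2\bigr),\qquad v\in H_0^1(\Omega).
\end{equation}

Starting from the left, divide $\Omega$ into consecutive intervals
$I_1,\dots,I_n$ whose lengths $d_j$ and masses $m_j=\mu(I_j)$ satisfy
\[
 d_jm_j=t\quad(j<n),\qquad d_nm_n\le t .
\]
This is possible by continuity, and the process stops since
$d_j\ge t/\mu(\Omega)$ for $j<n$. Let $|f|$ attain its maximum over
$\co{I_j}$ at $s_j$, and put
\[
 a_j=(t/d_j)^{1/2}|f(s_j)|,\qquad
 h_j=t^{1/2}\Bigl(\int_{I_j}|f'|^2ds\Bigr)^{1/2},\qquad
 H^2=\sum_jh_j^2=t\|f'\|_2^2 .
\]
Then $\|f\|^2\le\sum a_j^2$. As $f$ vanishes at the ends of $\Omega$, we
have $a_1\le h_1$ and $a_n\le h_n$.

Call $j$ {\em good} if $1<j<n$ and both $d_{j-1}$ and $d_{j+1}$ are at
least $d_j/16$. Let $G^2$ be the sum of $a_j^2$ over good $j$. If $1<j<n$
and $j$ is not good, then $d_{j'}<d_j/16$ for some $j'=j\pm1$. Comparing
$f(s_j)$ with the value of $f$ at the common endpoint of $I_j$ and
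$I_{j'}$ gives $a_j\le h_j+a_{j'}/4$. Each index occurs as $j'$ at most
twice. Hence $\sum a_j^2\le G^2+2H^2+\frac14\sum a_j^2$, and so
\begin{equation} \label{egood}
 \|w\|\lesssim G+H .
\end{equation}

\medskip
\noindent{\bf 3.} It remains to estimate $G$. Let $j$ be good, so that
$m_{j\pm1}\le16m_j$. Choose $I\subset I_j$ with $|I|=d_j/16$ and
$\mu(I)\ge m_j/16$, and put $U_j=3I$. Then
\[
 U_j\subset\co{I_{j-1}\cup I_j\cup I_{j+1}},\qquad \mu(U_j)\le33m_j,\qquad
 \osc(U_j)\ge\frac{\kappa}{64}\,d_j^{1/2}m_j .
\]
Let $c_j$ be the mean of $R$ over $U_j$. Define $v_j\in H^1_0(U_j)$,
extended by zero, by
\[
 v_j'=-\frac{R-c_j}{d_j^{1/2}\osc(U_j)} .
\]
Then $\|v_j'\|_2^2=1/d_j$ and $|v_j|\le1$, and integration by parts gives
\[
 \int v_j\rho\,ds=d_j^{-1/2}\osc(U_j)\ge\frac{\kappa}{64}\,m_j .
\]
Put $v=\sum f(s_j)v_j$, summed over good $j$. Almost every point lies in
at most three of the $U_j$, and $a_j^2=m_j|f(s_j)|^2$ for good $j$. Hence
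$\|v\|^2+t\|v'\|_2^2\lesssim G^2$. For $s\in U_j$ we have
$|s-s_j|\le2d_j$, so
\[
 |f(s)-f(s_j)|\le(2/m_j)^{1/2}(h_{j-1}+h_j+h_{j+1}).
\]
It follows that
\[
 \re\int_\Omega f\co v\rho\,ds\ge\frac{\kappa}{64}G^2
 -33\sqrt2\sum_{j\ \rm good}a_j(h_{j-1}+h_j+h_{j+1})
 \ge\frac{\kappa}{64}G^2-99\sqrt2\,GH .
\]
Together with \eqref{etest} this gives $G\lesssim|w|_t+H$. Since
$H\lesssim t^{1/2}\|w\|_\cV$, estimate \eqref{L} follows from
\eqref{egood}.
\end{proof}

\section{The quadratic estimate} \label{squad}

This section is devoted to the following theorem, which is the central
step of the paper.

\begin{theorem} \label{tquad}
Assume that $(\cK_0,\cV_0)$ satisfies \eqref{L}. Then for each $f\in\cK_0$
there is a continuous family $g_t\in\cV_0$, $0<t\le1$, such that
\begin{equation} \label{eK}
 \int_0^1\bigl(t\|g_t\|_\cV^2+|f-g_t|_t^2\bigr)\frac{dt}{t}
 \lesssim\|f\|^2 .
\end{equation}
Consequently \eqref{Q} holds, for any equivalent inner product on $\cV_0$.
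\end{theorem}

\begin{proof}
Estimates \eqref{L} and \eqref{eK} survive a change to equivalent norms,
so the last claim follows from \eqref{eK} and Lemma~\ref{lsolve}(b). We
prove \eqref{eK} in three parts, using two lemmas.

\medskip
\noindent{\bf 1.} In the coupled case write $\theta=e^{\omega\ell}$.
Multiplication by $e^{-\omega s}$ is an isometry of $\cK_0$ onto the Krein
space with weight $|e^{\omega s}|^2\rho$, and it maps $\cV_0$
isomorphically onto the space of $H^1$ functions with $f(0)=f(\ell)$. So we
may assume that $\theta=1$. In every case $\cV_0$ is now closed under
conjugation and products. Also $u\,\eta(\beta)\in\cV_0$ whenever
$u,\beta\in\cV_0$ are real and $\eta$ is smooth. It suffices to treat real
$f$, and all functions below are real.

Let $D\ge0$ be the self-adjoint operator in the Hilbert space $L_2(\mu)$
associated with the closed form $\|v'\|_2^2$ on $\cV_0$. Put
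$P_t=(1+tD)^{-1}$. Thus $P_t\phi\in\cV_0$ and
\begin{equation} \label{eP}
 \int(\phi-P_t\phi)\,\psi\,d\mu=t\int(P_t\phi)'\psi'\,ds,
 \qquad\psi\in\cV_0 .
\end{equation}
The map $t\mapsto P_t\phi$ is continuously differentiable from $(0,\infty)$
to $\cV_0$, and $t\,\partial_tP_t=P_t^2-P_t$. Let $\sigma=\sgn\rho$.
Suppressing the dependence on $t$, we define
\[
 u=P_t(\sigma f),\qquad z=u-P_tu,\qquad \beta=P_t\sigma,\qquad
 \gamma=P_t\beta .
\]
Then $\|u\|\le\|f\|$, $t\,\partial_tu=-z$ and
$t\,\partial_t\beta=\gamma-\beta$. Put
\[
 X=\|u\beta'\|_2,\qquad Z=\|u'\|_2+\|z'\|_2+t^{-1/2}\|z\| .
\]
For $\lambda\ge0$ each of the functions $\lambda(1+t\lambda)^{-2}$,
$t^2\lambda^3(1+t\lambda)^{-4}$ and $t\lambda^2(1+t\lambda)^{-4}$ has
integral at most $1$ over $t>0$. So the spectral theorem for $D$ gives
\begin{equation} \label{eZ}
 \int_0^1Z^2\,dt\lesssim\|f\|^2 .
\end{equation}

\begin{lemma} \label{lbeta}
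We have $|\beta|\le1$ and $|\gamma|\le1$. For all real $v\in\cV_0$,
\begin{align}
 \|v\beta'\|_2&\le2\|v'\|_2+\tfrac12t^{-1/2}\|v\|, \label{ecac}\\
 \|v\gamma'\|_2&\le\|v\beta'\|_2+4\|v'\|_2 . \label{egam}
\end{align}
\end{lemma}

\begin{proof}
If $\phi\le1$, take $\psi=\max\{P_t\phi-1,0\}\in\cV_0$ in \eqref{eP}. The
left side is at most $-\|\psi\|^2$ and the right side is nonnegative, so
$P_t\phi\le1$. Applied to $\pm\sigma$ and $\pm\beta$, this proves the first
claim.

Next take $\phi=\sigma$ and $\psi=v^2\beta$. Since
$\beta(\sigma-\beta)\le1/4$, we get
\[
 \|v\beta'\|_2^2\le2\|v'\|_2\|v\beta'\|_2+\frac{1}{4t}\|v\|^2,
\]
which implies \eqref{ecac}. Finally take $\phi=\beta$ and
$\psi=v^2(\beta-\gamma)$. The left side of \eqref{eP} is nonnegative, so
\[
 0\le\int\gamma'\bigl(v^2(\beta-\gamma)\bigr)'ds
 \le-\|v\gamma'\|_2^2+\|v\gamma'\|_2\bigl(\|v\beta'\|_2+4\|v'\|_2\bigr).
\]
This is \eqref{egam}.
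\end{proof}

\medskip
\noindent{\bf 2.} Inequality \eqref{ecac} alone gives only
$X^2\lesssim\|f\|^2/t$. The next lemma is the improvement we need. It does
not use \eqref{L}.

\begin{lemma} \label{lpara}
$\displaystyle\int_0^1X^2\,dt\lesssim\|f\|^2$.
\end{lemma}

\begin{proof}
Put $\Phi(t)=\int u^2\sigma\beta\,d\mu$. Then $|\Phi|\le\|f\|^2$ and
$\Phi'=T_1-2T_2$, where
\[
 T_1=\frac1t\int\sigma u^2(\gamma-\beta)\,d\mu,\qquad
 T_2=\frac1t\int\sigma uz\beta\,d\mu .
\]
Using \eqref{eP} first with $\phi=\sigma$ and then with $\phi=\beta$, we
find
\begin{align*}
 T_1&=\frac1t\int u^2\beta(\gamma-\beta)\,d\mu
      +\int\beta'\bigl(u^2(\gamma-\beta)\bigr)'ds\\
    &=-\int\gamma'(u^2\beta)'\,ds
      +\int\beta'\bigl(u^2(\gamma-\beta)\bigr)'ds\\
    &=-X^2+2\int uu'\bigl((\gamma-\beta)\beta'-\beta\gamma'\bigr)\,ds ,
\end{align*}
since the terms $u^2\beta'\gamma'$ cancel. By \eqref{egam},
$\|u\gamma'\|_2\le X+4Z$. Therefore
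\[
 T_1\le-X^2+6XZ+8Z^2 .
\]
Similarly, using \eqref{eP} first with $\phi=\sigma$ and then with
$\phi=u$, we find
\begin{align*}
 T_2&=\frac1t\int z\,u\beta^2\,d\mu+\int\beta'(uz\beta)'\,ds\\
    &=\int(u'-z')(u'\beta^2+2u\beta\beta')\,ds
      +\int\beta'(u'z\beta+uz'\beta+uz\beta')\,ds .
\end{align*}
By \eqref{ecac}, $\|z\beta'\|_2\le2Z$. Therefore $|T_2|\le3Z^2+5XZ$.
Altogether
\[
 \Phi'\le-X^2+16XZ+14Z^2\le-\tfrac12X^2+142Z^2 .
\]
Integrate over $(\varepsilon,1)$, use \eqref{eZ} and $|\Phi|\le\|f\|^2$,
and let $\varepsilon\downarrow0$.
\end{proof}

\medskip
\noindent{\bf 3.} We would like to take $g_t=u/\beta$, but $\beta$ may
vanish. This is where \eqref{L} enters. Let $C_0$ be the constant in
\eqref{L} and put $\delta=1/(2C_0)$. Fix a smooth function
$\chi:\nR\to[0,1]$ which equals $1$ near $0$ and vanishes outside
$(-\delta,\delta)$. Then $\eta(\xi)=(1-\chi(\xi))/\xi$, with $\eta(0)=0$,
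is smooth. Define
\[
 g=g_t=u\,\eta(\beta),\qquad w=u\,\chi(\beta),\qquad Y=X+Z+\|f\| .
\]
Then $g,w\in\cV_0$, $u=\beta g+w$ and $|\beta w|\le\delta|w|$. By the chain
rule,
\begin{equation} \label{ephi}
 \|\phi\|_\cV+\|\phi\beta'\|_2\lesssim Y\qquad\text{for }\phi\in\{g,w\}.
\end{equation}
For these $\phi$ and real $v\in\cV_0$, relations \eqref{eP}, \eqref{ecac}
and \eqref{ephi} give
\begin{equation} \label{ecomm}
 \Bigl|\int(\sigma-\beta)\phi v\,d\mu\Bigr|
 \le t\|\phi'\|_2\|v\beta'\|_2+t\|\phi\beta'\|_2\|v'\|_2
 \lesssim t^{1/2}Y\|v\|_t .
\end{equation}
The resulting bound extends to complex $v$ by taking real and imaginary
parts.

Since $\sigma w=\beta w+(\sigma-\beta)w$, we deduce that
$|w|_t\le\delta\|w\|+Ct^{1/2}Y$ for some constant $C$. Inserting this and
\eqref{ephi} in \eqref{L}, and recalling that $C_0\delta=1/2$, we obtain
\begin{equation} \label{ew}
 \|w\|\lesssim t^{1/2}Y .
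\end{equation}
Finally, $[f-g,v]=\int(\sigma f-\sigma g)\co v\,d\mu$ and
\[
 \sigma f-\sigma g=(\sigma f-u)+w-(\sigma-\beta)g .
\]
By \eqref{eP}, the first term contributes at most
$t\|u'\|_2\|v'\|_2\le t^{1/2}Z\|v\|_t$. The other two are estimated by
\eqref{ew} and \eqref{ecomm}. Hence
\[
 t\|g\|_\cV^2+|f-g|_t^2\lesssim tY^2 ,
\]
and \eqref{eK} follows from \eqref{eZ} and Lemma~\ref{lpara}.
\end{proof}

\section{Arbitrary weights} \label{smain}

We can now prove our main result.

\begin{theorem} \label{tmain}
Assume that $1/p,q,r$ are real and integrable over $[-1,1]$, with $p>0$
and $r\ne0$ almost everywhere. Let $A$ be the operator of \eqref{sl},
\eqref{bc} under Condition~{\rm\ref{cbc}}, or any of the operators in
Remark~{\rm\ref{rother}}. Then the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $A$ has the Riesz basis property.
\item $\|(A-iy)^{-1}\|=O(1/y)$ as $y\to+\infty$.
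\item Condition~{\rm\ref{cosc}} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Theorem~\ref{W}, all but finitely many vectors of the basis
are eigenvectors for real eigenvalues. On their closed span $(A-iy)^{-1}$
acts diagonally, with entries of modulus at most $1/y$. Each remaining
basis vector $e$ lies in a finite dimensional invariant subspace of $A$,
so $\|(A-iy)^{-1}e\|=O(1/y)$. This proves (ii).

By (F1) and (F2), $(\cK,\cF(A))$ is a pair, and Lemma~\ref{lred} with
$\cK_1=\nC^\nu_\Delta$ leads to the pair $(\cK_0,\cV_0)$ of
Section~\ref{slow}. If (ii) holds, then $(\cK,\cF(A))$ satisfies \eqref{L}
by Proposition~\ref{pabs}(a). So does $(\cK_0,\cV_0)$ by
Lemma~\ref{lred}(a), and Theorem~\ref{tlow} gives (iii).

If (iii) holds, then $(\cK_0,\cV_0)$ satisfies \eqref{L} and \eqref{Q} by
Theorems~\ref{tlow} and \ref{tquad}. So does $(\cK,\cF(A))$ by
Lemma~\ref{lred}(b), and Proposition~\ref{pabs}(b) gives (i).
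\end{proof}

In particular, the Riesz basis property of \eqref{sl}, \eqref{bc} depends
on the boundary conditions only through $\ker\M{N}_e$. It does not depend
on $q$, on $\M{M}$, or on the signature of $\Delta$.

For weights bounded above and below, Condition~\ref{cosc} reduces to the
para-accretivity of \cite{DJS}.

\begin{corollary} \label{cpara}
Assume that $p|r|$ and $1/(p|r|)$ are bounded. Then, for any of the above
boundary conditions, $A$ has the Riesz basis property if and only if there
is $c>0$ such that every interval $U\subset[0,\ell]$ has a subinterval $U'$
with $\bigl|\int_{U'}\rho\,ds\bigr|\ge c|U|$.
\end{corollary}

\begin{proof}
We have $\osc(U)\le|U|^{1/2}\sup_{s,s'\in U}|R(s)-R(s')|$. So \eqref{eosc}
with $3I=U$ implies the stated condition. Conversely, let $I$ be short and
$\mu(I)>0$. Then $3I$ contains an interval $U$ of length $|I|$ which lies
in $[0,\ell]$ or, in the coupled case, in one of its translates by
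$\pm\ell$. Thus $|R(s_1)-R(s_2)|\gtrsim|I|$ for some $s_1,s_2\in\co U$.
Since $R$ is Lipschitz, this bound persists, with half the constant, on
subintervals of $U$ of length $\gtrsim|I|$ adjoining $s_1$ and $s_2$. By
\eqref{etwo}, $\osc(3I)\gtrsim|I|^{3/2}\gtrsim|I|^{1/2}\mu(I)$.
\end{proof}

\begin{example}
Let $p=1$ and $r(x)=\sgn\sin(1/x)$. The integral of $r$ over any
subinterval of $(0,\delta)$ is $O(\delta^2)$, so the Riesz basis property
fails, although $|r|=1$.
\end{example}

\begin{example}
The property can hold when $r$ takes both signs, on sets of positive
measure, in every interval. Let $p=1$. Assign the number $0$ to $[-1,1]$.
If a dyadic subinterval carries the number $a$, assign $a\pm(1-|a|)/2$ to
its two halves. This defines a martingale with values in $(-1,1)$. Its
increments tend to $0$ almost everywhere, so its limit $r$ satisfies
$|r|=1$ almost everywhere. The mean of $r$ over each dyadic interval lies
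in $(-1,1)$, and over one of its halves the mean has modulus at least
$1/2$. So Corollary~\ref{cpara} applies with $c=1/16$.
\end{example}

\section{Finitely many turning points} \label{sfin}

We now assume that $[-1,1]$ is divided by finitely many {\em turning
points} into intervals on which $r$ is alternately positive and negative.
For $x\in[-1,1]$ and small $\delta>0$, let $m_x^-(\delta)$ and
$m_x^+(\delta)$ be the integrals of $|r|$ over the left and the right
half-neighborhood of $x$ on which $1/p$ has integral $\delta$.

\begin{definition} \label{dbal}
A pair $(m_1,m_2)$ of positive nondecreasing functions, defined for small
$\delta>0$, is {\em unbalanced} if for some $c\in(0,1)$
\[
 \limsup_{\delta\downarrow0}\,
 \frac{\min\{m_1(c\delta),m_2(c\delta)\}}
      {\max\{m_1(\delta),m_2(\delta)\}}<1 .
\]
\end{definition}

\begin{theorem} \label{tfin}
For such a weight, $A$ has the Riesz basis property if and only if the
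following two conditions are satisfied.
\begin{enumerate}[{\rm (a)}]
\item The pair $(m_x^-,m_x^+)$ is unbalanced at each turning point $x$.
\item If $\cE$ is coupled and $r$ has opposite signs near $-1$ and near
$1$, then $(|\theta|^2m_1^-,\,m_{-1}^+)$ is unbalanced.
\end{enumerate}
\end{theorem}

\begin{proof}
The continued weight $\rho$ passes from one strict sign to the other at
finitely many points $s_0\in\Omega$. For such a point let $m^\pm(\delta)$
be the $\mu$-measure of the interval between $s_0$ and $s_0\pm\delta$, and
put $M=M(\delta)=\max\{m^-(\delta),m^+(\delta)\}$. Up to common constant
factors, the pairs $(m^-,m^+)$ are those listed in (a) and (b). By
Theorem~\ref{tmain} we must show that Condition~\ref{cosc} holds exactly
when all of them are unbalanced. Near $s_0$ we may assume, after adding a
constant to $R$ and possibly changing its sign, that
$R(s_0\pm\delta)=m^\pm(\delta)$.

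Suppose that the pair at $s_0$ is not unbalanced, and let $0<c<1/3$. There
are arbitrarily small $\delta$ with $m^\pm(c\delta)\ge(1-c)M$ for both
signs. For $I=(s_0-\delta/3,s_0+\delta/3)$ we get $\mu(I)\ge M$ and
\[
 \osc(3I)^2\le\int_{3I}(R-M)^2ds\le2c\delta M^2+2\delta c^2M^2
 \le6c\,|I|\,\mu(I)^2 .
\]
As $c$ is arbitrary, Condition~\ref{cosc} fails.

Suppose now that all the pairs are unbalanced. Then there are
$c,\varepsilon\in(0,1)$ such that
$\min\{m^-(c\delta),m^+(c\delta)\}\le(1-\varepsilon)M$ at every $s_0$ and
for all small $\delta$. Let $I$ be short. Choose $I'\subset I$ with
$|I'|=|I|/5$ and $\mu(I')\ge\mu(I)/5$. If $\rho$ does not change sign on
$3I'$, then Example~\ref{edef} for $I'$ gives \eqref{eosc} for $I$.
Otherwise $3I'$ contains one of the points $s_0$. With $\delta=2|I'|$ we
have
\[
 I'\subset(s_0-\delta,s_0+\delta),\qquad
 (s_0-2\delta,s_0+2\delta)\subset3I ,
\]
so $M\ge\mu(I)/10$. Inside $3I$ we have $R\ge M$ on an interval of length
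$\delta$, and $R\le(1-\varepsilon)M$ on an interval of length $c\delta$. By
\eqref{etwo},
$\osc(3I)\ge\frac12(c\delta)^{1/2}\varepsilon M\gtrsim|I|^{1/2}\mu(I)$.
\end{proof}

We specialize this to the problem of \cite{BC3}.

\begin{corollary} \label{cBC}
Assume that $x\,r(x)>0$ almost everywhere, and consider \eqref{sl},
\eqref{bc} under Condition~{\rm\ref{cbc}}.
\begin{enumerate}[{\rm (a)}]
\item If $k=1$ and $\M{N}_e=[u\ \ v]$ with $uv\ne0$, then $A$ has the Riesz
basis property if and only if both $(m_0^-,m_0^+)$ and
$(|u|^2m_1^-,\,|v|^2m_{-1}^+)$ are unbalanced.
\item In all other cases $A$ has the Riesz basis property if and only if
$(m_0^-,m_0^+)$ is unbalanced.
\end{enumerate}
\end{corollary}

Thus every hypothesis at $\pm1$ can be deleted from
\cite[Theorem~5.2]{BC3}, and from cases (i) and (ii) of
\cite[Theorem~6.1]{BC3}. In case (iii) of the latter, one necessary and
sufficient condition replaces the three imposed at the boundary.

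\begin{remark}
A pair is unbalanced as soon as one member $m$ is {\em positively
increasing}, that is, $\limsup_{\delta\downarrow0}m(c\delta)/m(\delta)<1$
for some $c\in(0,1)$. If the two members coincide, this is also necessary,
and we recover the criterion of \cite{P1}. If both are slowly varying,
then the pair is unbalanced exactly when their quotient stays away from
$1$ as $\delta\downarrow0$. For regular problems this recovers
\cite[Theorem~A]{CDT}.

Parfenov's necessary condition for the Dirichlet problem with $p=1$, as
stated in \cite[Theorem~3.1]{CFK}, asks for $c\in(0,1]$ and $C<1/4$ such
that
\[
 m_0^-(c\delta)\,m_0^+(c\delta)\le C\,m(c\delta)\,m(\delta),\qquad
 0<\delta<1,
\]
where $m=m_0^-+m_0^+$. If $(m_0^-,m_0^+)$ is not unbalanced, then the four
numbers $m_0^\pm(c\delta)$, $m_0^\pm(\delta)$ are asymptotically equal
along a sequence $\delta\downarrow0$, which forces $C\ge1/4$. So by
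Theorem~\ref{tfin} this necessary condition is sufficient.
\end{remark}

\begin{example}
For our opening problem \eqref{open} we have $k=2$ and
$m_0^-(\delta)=\delta$. By Corollary~\ref{cBC}(b), it has the Riesz basis
property.
\end{example}

\begin{example}
The second requirement in Corollary~\ref{cBC}(a) is not redundant. Let
$p=1$ and
\[
 r(x)=\frac{\sgn x}{(1-|x|)\bigl(1-\log(1-|x|)\bigr)^2}.
\]
Then $m_0^\pm(\delta)\sim\delta$, while
$m_1^-(\delta)=m_{-1}^+(\delta)=1/(1-\log\delta)$ is slowly varying. Hence
the Riesz basis property fails for \eqref{bc} precisely when $k=1$ and
$|u|=|v|$. For instance, it holds under the boundary conditions of
\eqref{open}. It fails under
\begin{align*}
 f'(-1)+f'(1)&=\lambda\bigl(f(-1)-f(1)\bigr),\\
 f(-1)+f(1)&=\lambda\bigl(f'(-1)-f'(1)\bigr),
\end{align*}
which satisfy Condition~\ref{cbc} with
$i\M{MQN}^*=\operatorname{diag}(-2,2)$.
\end{example}

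\end{document}
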